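\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,left=24mm,right=24mm,top=32mm,bottom=30mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\ep}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Existence of minimisers by blow-up]{A blow-up proof of the existence of minimisers in single-plane strain-gradient plasticity}
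\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Single-crystal plasticity, single-plane condition, lower semicontinuity, blow-up, polyconvexity}
\subjclass[2010]{49J45, 74C15, 74G25, 74G65}

\begin{abstract}
We give a short proof of the existence theorem of Anguige, Dondl and Kru\v{z}\'{\i}k for strain-gradient crystal plasticity with one active slip plane at each point. Near a typical point, a bounded-energy sequence of plastic strains looks like a compatible shear along one family of planes. This shows that the side condition survives in the limit, and undoing the shear reduces lower semicontinuity to a purely elastic question. No div-curl lemma or exclusion estimate is needed. We obtain the theorem as originally stated when the elastic energy has growth exponent $q\geq3$. For smaller $q$ the statement needs a correction, since we show by an example that it is false for $q\le2$. We prove it for $q<3$ under either of two standard extra growth conditions, one of which is implicit in the original proof.
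\end{abstract}

\maketitle

\section{Introduction and main results}

A crystal deforms plastically by shearing along finitely many families of lattice planes, and slip on one family obstructs slip on the others. Ortiz and Repetto~\cite{OR} showed that this \emph{cross-hardening} makes the energy of a time step non-convex, and so favours laminated microstructure. If the obstruction is infinitely strong, and the slip directions within each plane are allowed to mix as in~\cite{AD}, one arrives at the \emph{single-plane condition}: no two slip planes are active at the same point.

Anguige, Dondl and Kru\v{z}\'{\i}k~\cite{ADK} addressed the existence of minimisers under this condition, for energies which also penalise geometrically necessary dislocations. Their argument has two independent parts. The first follows Mielke and M\"uller~\cite{MM}, and identifies the weak limits of the minors of the elastic strain, order by order, with the div-curl theorem of~\cite{CDM}. The second shows that the single-plane condition is weakly closed, by a covering argument and a three-dimensional version of an exclusion lemma of Conti and Ortiz~\cite{CO}. We know of no other proof. The recent result of Le and Nguyen~\cite{LN}, for one slip system in plane strain, also rests on compensated compactness.

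Here we replace both parts by one observation. The dislocation energy scales like an area, so it disappears when we blow up at a typical point. Each slip then depends only on the coordinate normal to its own plane, and by Fubini's theorem at most one of them can be non-zero. The one that remains is the gradient of a volume-preserving change of variables, which removes it from the problem. With the notation of Section~\ref{sec:model}, the result is as follows.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, let $m_1,\dots,m_N$ be the normals of distinct slip planes, and let
\[
p>2,\qquad q>\frac{p}{p-2},\qquad \frac1r=\frac1p+\frac1q .
\]
Let $W$ be polyconvex and let $E_\pl$ be weakly lower semicontinuous on $L^p$, with
\begin{equation}\label{eq:coercive}
W(A)\ge -c_1+c_2|A|^q,\qquad
E_\pl(s)\ge c_3\sum_{j=1}^N\Big(\|s_j\|_{L^p(\Omega)}^p+\int_\Omega|\nabla_{m_j^\perp}s_j|\Big)
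\end{equation}
for positive constants $c_i$. If $q<3$, assume also one of the two conditions
\begin{gather}
W(A)\le c_4(1+|A|^q),\tag{U}\label{U}\\
q\ge2\quad\text{and}\quad W(A)\ge -c_1+c_2\lvert\cof A\rvert^{q'},\quad q'=q/(q-1).\tag{C}\label{C}
\end{gather}
Then, with $P(s)=\Id+\sum_j s_j\otimes m_j$, the energy
\[
E(y,s)=\begin{cases}
\displaystyle\int_\Omega W\big(\nabla y\,P(s)^{-1}\big)\dx+E_\pl(s)&\text{if $|s_i||s_j|=0$ a.e.\ for all $i\ne j$},\\[2mm]
+\infty&\text{otherwise}
\end{cases}
\]
attains its minimum among $y\in W^{1,r}(\Omega;\R^3)$ and $s_j\in L^p(\Omega;m_j^\perp)$. The same holds if $y$ must agree with a given $W^{1,r}$-map on a part of $\partial\Omega$ of positive area.
\end{theorem}

For $q\ge3$, and hence for all admissible $q$ when $2<p\le3$, this contains \cite[Theorem~1]{ADK} as stated. For $q<3$ that statement assumes neither \eqref{U} nor \eqref{C}, and we do not prove it in that generality. Indeed, it cannot be proved.

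\begin{theorem}\label{thm:counter}
Let $p>2$ and $p/(p-2)<q\le2$. There are a parallelepiped $\Omega$, two slip planes, a finite, frame-indifferent, polyconvex $W$ and a weakly lower semicontinuous $E_\pl$, satisfying \eqref{eq:coercive}, such that the infimum of $E$ over $W^{1,r}\times L^p$, without boundary conditions, is finite and not attained.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} covers every case reached by the argument of~\cite{ADK}. The proof of Lemma~7 there uses that the energy bounds the cofactor of the elastic strain in $L^q$, which does not follow from \eqref{eq:coercive}. It also multiplies two fields bounded in $L^r$, which requires $r\ge2$ and hence $q>2$. These two assumptions are stronger than \eqref{C}, which is Ball's classical condition~\cite{Ball}. The alternative \eqref{U} is the upper bound assumed in the relaxation result \cite[Theorem~4]{ADK}, and under it all exponents $q>p/(p-2)$ are allowed.
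\end{remark}

\begin{remark}
For $2<q<3$ with neither \eqref{U} nor \eqref{C}, we do not decide whether minimisers always exist. Lower semicontinuity fails there even for $s=0$, as Ball and Murat~\cite{BM} observed. Take $W(A)=\ep|A|^q+\lvert\det A\rvert$, and tile a cube with small rescaled copies of $x\mapsto x/\max_i|x_i|$. The resulting maps have energy $O(\ep)$ and converge weakly in $W^{1,q}$ to the identity.
\end{remark}

\begin{remark}
Polyconvexity means that $W(A)=g(A,\cof A,\det A)$ with $g$ convex. We allow $g$ to take the value $+\infty$, provided it is lower semicontinuous, so the constraint $\det A>0$ can be built into $W$ except under \eqref{U}. Frame-indifference is not used in Theorem~\ref{thm:main}.
\end{remark}

Our tools are classical. The blow-up method is due to Fonseca and M\"uller~\cite{FM}, and the use of Lipschitz truncation for semicontinuity to Acerbi and Fusco~\cite{AF}. Lemma~\ref{lem:elastic} is of a known type, see~\cite{Amb,Kri}, and truncation also underlies~\cite{CDM}; we prove the version we need. For plastic strains which are exactly compatible, existence was proved in the intermediate configuration by Stefanelli~\cite{Ste}. Our Fubini argument is a qualitative form of the crossing idea in~\cite{CO}. The contribution of this note is to reduce the problem to the compatible case in a way which also settles the side condition.

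Section~\ref{sec:model} fixes notation and records two elementary properties of the model. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:seq}--\ref{sec:proof}. Theorem~\ref{thm:counter}, on which that proof does not depend, is proved in Section~\ref{sec:counter}.

\section{The single-plane model}\label{sec:model}

\subsection{Plastic deformation}
The normals $m_j$ are pairwise non-parallel unit vectors. A slip is a tuple $s=(s_1,\dots,s_N)$ of functions with $s_j(x)\in m_j^\perp$. It is \emph{single-plane} if $|s_i||s_j|=0$ a.e.\ for $i\neq j$. In that case $P(s)$ is a simple shear at almost every point, and $P(s)^{-1}=\Id-\sum_js_j\otimes m_j$.

\subsection{Geometrically necessary dislocations}
Let $\nabla_{m_j^\perp}s_j$ be the distributional gradient of $s_j$ along $m_j^\perp$, and let $\G(s;V)=\sum_j|\nabla_{m_j^\perp}s_j|(V)$ be the sum of the total variations on a set $V$. Under dilations,
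\begin{equation}\label{eq:scaling}
\G\big(s(x_0+\rho\,\cdot\,);V\big)=\rho^{-2}\,\G(s;x_0+\rho V).
\end{equation}

\subsection{Compatible shears}
Given a unit vector $m$ and a smooth $\sigma\colon\R\to m^\perp$, put
\begin{equation}\label{eq:shear}
S(x)=\Id+\sigma(x\cdot m)\otimes m,\qquad \Psi(x)=x-\int_0^{x\cdot m}\sigma(t)\dt .
\end{equation}
The map $\Psi$ translates each plane $\{x\cdot m=t\}$ within itself. It is therefore a volume-preserving diffeomorphism of $\R^3$, and $\nabla\Psi=S^{-1}=S^{-1}\circ\Psi$. For every Sobolev map $v$ we thus have
\begin{equation}\label{eq:chain}
\nabla(v\circ\Psi)=(\nabla v\,S^{-1})\circ\Psi .
\end{equation}

\section{Existence of minimisers}

Until the end of Section~\ref{sec:proof} we work under the hypotheses of Theorem~\ref{thm:main}. Adding a constant, we assume $W\ge0$. The condition $q>p/(p-2)$ will be used in the form
\begin{equation}\label{eq:exponents}
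\frac1q+\frac2p<1 .
\end{equation}

\subsection{Minimising sequences}\label{sec:seq}
If $E\equiv+\infty$ there is nothing to prove. Otherwise let $(y_k,s^k)$ be a minimising sequence of finite energy. By \eqref{eq:coercive}, the quantities $\|s^k\|_{L^p}$, $\G(s^k;\Omega)$ and $\|\nabla y_kP(s^k)^{-1}\|_{L^q}$ are bounded. H\"older's inequality then bounds $\nabla y_k$ in $L^r$, where $r>1$. We use the boundary condition, or subtract the mean of $y_k$ if there is none, to obtain a subsequence with
\begin{equation}\label{eq:weak}
y_k\weak y\ \text{ in }W^{1,r},\qquad y_k\to y\ \text{ in }L^1,\qquad s^k\weak s\ \text{ in }L^p .
\end{equation}
The boundary condition and the constraints $s_j\in m_j^\perp$ pass to the limit, and $E_\pl(s)\le\liminf_k E_\pl(s^k)$. It remains to prove that
\begin{equation}\label{eq:goal}
s\text{ is single-plane}\quad\text{and}\quad
\int_\Omega W\big(\nabla y\,P(s)^{-1}\big)\le\liminf_{k\to\infty}\int_\Omega W\big(\nabla y_k\,P(s^k)^{-1}\big).
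\end{equation}

\subsection{Elastic strains which are almost gradients}
Let $U$ be an open ellipsoid, and let $Mf$ be the Hardy--Littlewood maximal function of $|f|$, extended by zero outside $U$. We use three standard facts. First, $M$ is of weak type $(1,1)$ and bounded on $L^q$, and $|f|\le Mf$ a.e. Second, every $z\in W^{1,1}(U)$ satisfies
\begin{equation}\label{eq:lusin}
|z(x)-z(x')|\le C_U|x-x'|\big(M\nabla z(x)+M\nabla z(x')\big)
\end{equation}
for $x,x'\in U$ outside a null set~\cite{AF,Haj}. Third, $w\mapsto\int_UL(\nabla w)$ is sequentially weakly-$*$ lower semicontinuous on $W^{1,\infty}$ for every finite polyconvex $L$~\cite{Ball}.

\begin{lemma}\label{lem:elastic}
Let $A\in\R^{3\times3}$. If $z_n\in W^{1,1}(U;\R^3)$ and matrix fields $G_n$ satisfy $z_n\to Ax$ and $\nabla z_n-G_n\to0$ in $L^1(U)$, then
\[
\liminf_{n\to\infty}\int_UW(G_n)\ge|U|\,W(A).
\]
\end{lemma}

\begin{proof}
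We may assume that $z_n\to Ax$ a.e.\ and that $\int_UW(G_n)$ has a finite limit $I$, so that $G_n$ is bounded in $L^q$. By the weak-type inequality there are $\ep_n\to0$ in $(0,1]$ with $|\{M(\nabla z_n-G_n)>\ep_n\}|\to0$. For $\lambda\in\N$ put
\[
H_n^\lambda=\{x\in U:\ MG_n(x)>\lambda\ \text{ or }\ M(\nabla z_n-G_n)(x)>\ep_n\}.
\]
Along a diagonal subsequence, $e(\lambda)=\lim_n|H^\lambda_n|$ exists for every $\lambda$. Fatou's lemma gives $\sum_\lambda\lambda^{q-1}e(\lambda)\le\sup_n\|MG_n\|_{L^q}^q<\infty$. Since $e$ is non-increasing,
\begin{equation}\label{eq:tail}
\lambda^qe(\lambda)\to0\qquad\text{as }\lambda\to\infty .
\end{equation}
Constants $C$ below do not depend on $n$ or on the truncation levels.

Fix $\lambda$ with $e(\lambda)<|U|$. By \eqref{eq:lusin} and Lipschitz extension, there is a $C\lambda$-Lipschitz map $w_n$ on $U$ which equals $z_n$ a.e.\ outside $H_n^\lambda$. Almost everywhere outside $H_n^\lambda$ we then have $|G_n|\le\lambda$ and $|\nabla w_n-G_n|\le\ep_n$. The $w_n$ are bounded, since they agree with $z_n$ on sets whose measure is bounded below, so a subsequence converges weakly-$*$ in $W^{1,\infty}$ to some $w$. Almost every point with $w(x)\ne Ax$ lies in $H_n^\lambda$ for all large $n$. Hence $w=Ax$, and so $\nabla w=A$, outside a set of measure at most $e(\lambda)$.

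Let $L\le W$ be finite and polyconvex. Since $W\geq0$ and $L$ is uniformly continuous on bounded sets,
\begin{equation}\label{eq:errors}
\begin{split}
I&\ge\liminf_n\int_{U\setminus H_n^\lambda}L(\nabla w_n)\\
&\ge|U|L(A)-\int_U|L(\nabla w)-L(A)|-\limsup_n\int_{H_n^\lambda}|L(\nabla w_n)|.
\end{split}
\end{equation}
Under \eqref{U} take $L=W$. If $q\ge3$, let $L\le W$ be any affine function of the minors, and recall that $W$ is the supremum of such functions. In both cases $|L(X)|\le C(1+|X|^q)$, so the last two terms of \eqref{eq:errors} are at most $C\lambda^qe(\lambda)$, and \eqref{eq:tail} finishes the proof.

Under \eqref{C} we again take $L$ affine in the minors, but we truncate the second and third components of $z_n$ at a higher level $\Lambda\ge\lambda$. As $H_n^\Lambda\subset H_n^\lambda$, inequality \eqref{eq:errors} still holds. For a matrix $X$ with rows $X_i$,
\[
|L(X)|\le C(1+|X_1|)(1+|X_2|+|X_3|+|X_2\times X_3|).
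\]
Thus $|L(\nabla w_n)|\le C\lambda\Lambda^2$ on $U$, and $|L(\nabla w_n)|\le C\lambda(1+|G_n|+\lvert\cof G_n\rvert)$ outside $H_n^\Lambda$ for large $n$. The last bracket is bounded in $L^{q'}$ by \eqref{C}. Moreover, the last two rows of $\nabla w$ are those of $A$ outside a set of measure at most $e(\Lambda)$. By H\"older's inequality, the last two terms of \eqref{eq:errors} are therefore at most
\[
C\lambda\,e(\lambda)^{1/q}+C\lambda\Lambda^2e(\Lambda).
\]
Since $q\ge2$, this tends to zero by \eqref{eq:tail} when first $\Lambda\to\infty$ and then $\lambda\to\infty$.
\end{proof}

\subsection{Single-plane slips with vanishing dislocation energy}
Write $B_\rho$ for the open ball of radius $\rho$ about the origin, and $B=B_1$. Fix $R\ge1$ so that $B_R$ contains the parallelepipeds
\[
\Pi_{il}=\{x:\ |x\cdot m_i|<1,\ |x\cdot m_l|<1,\ |x\cdot(m_i\times m_l)|<1\},\qquad i\ne l .
\]

\begin{lemma}\label{lem:slip}
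Let $u^n$ be single-plane slips, bounded in $L^p(B_{2R})$, with $\G(u^n;B_{2R})\to0$. After passing to a subsequence, there are an index $j$ and smooth functions $\sigma_n\colon\R\to m_j^\perp$, bounded in $L^p(\R)$, such that
\[
u_j^n-\sigma_n(x\cdot m_j)\to0\quad\text{and}\quad u_i^n\to0\ \ (i\ne j)\qquad\text{in $L^b(B)$ for every $b\in[1,p)$}.
\]
\end{lemma}

\begin{proof}
Let $Q_i$ be a cube of side $2R$, centred at the origin, with a face normal to $m_i$, so that $B_R\subset Q_i\subset\subset B_{2R}$. Let $\sigma_i^n(t)$ be the mean of $u_i^n$ over the square $Q_i\cap\{x\cdot m_i=t\}$ for $|t|<R$, and zero otherwise. These functions are bounded in $L^p(\R)$. Poincar\'e's inequality on each square, integrated in $t$, gives
\[
\int_{Q_i}|u_i^n-\sigma_i^n(x\cdot m_i)|\dx\le C\,\G(u^n;B_{2R}),
\]
first for mollifications of $u_i^n$ and then in the limit. So the left-hand side tends to zero, and this remains true when we replace the $\sigma_i^n$ by sufficiently close smooth approximations.

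Put $\tau(v)=\min\{|v|,1\}$. For $i\ne l$ we have $\tau(u_i^n)\tau(u_l^n)=0$ a.e., and hence, by Fubini's theorem,
\[
\int_{-1}^1\tau(\sigma_i^n)\dt\int_{-1}^1\tau(\sigma_l^n)\dt
=c_{il}\int_{\Pi_{il}}\tau\big(\sigma_i^n(x\cdot m_i)\big)\,\tau\big(\sigma_l^n(x\cdot m_l)\big)\dx\to0 .
\]
Along a subsequence each of the $N$ numbers $\int_{-1}^1\tau(\sigma_i^n)\dt$ converges, and the limit is zero for all $i$ except at most one, say $j$. With $\sigma_n=\sigma_j^n$, the asserted limits hold in measure. The $L^p$-bound upgrades this to convergence in $L^b$ for $b<p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We prove \eqref{eq:goal}. Pass to a subsequence along which the lower limit there is a limit and, as Radon measures on $\Omega$,
\[
W\big(\nabla y_kP(s^k)^{-1}\big)\dx\overset{*}{\weak}\mu,\qquad
|s^k|^p\dx+\G(s^k;\cdot\,)\overset{*}{\weak}\nu .
\]
Let $\theta$ be the density of the absolutely continuous part of $\mu$. Almost every $x_0\in\Omega$ is a Lebesgue point of $\nabla y$ and $s$ at which, as $\rho\to0$,
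\[
\mu(x_0+\overline{B_\rho})/|B_\rho|\to\theta(x_0)<\infty,\qquad \nu(x_0+\overline{B_\rho})=O(\rho^3).
\]
Fix such a point, and write $F_0=\nabla y(x_0)$ and $P_0=P(s(x_0))$. Since $\int_\Omega\theta\le\mu(\Omega)$, and $\mu(\Omega)$ is at most the right-hand side of \eqref{eq:goal}, it suffices to show that at most one $s_j(x_0)$ is non-zero and that $\theta(x_0)\ge W(F_0P_0^{-1})$.

\medskip\noindent\emph{Blowing up.}
Take $\rho_n\to0$ and put
\[
u^n(x)=s^{k_n}(x_0+\rho_nx),\qquad v_n(x)=\rho_n^{-1}y_{k_n}(x_0+\rho_nx)-\gamma_n,\qquad A_n=\nabla v_n\,P(u^n)^{-1},
\]
where the constant $\gamma_n$ gives $v_n$ mean zero on $B$. If $k_n$ grows fast enough, then
\begin{enumerate}[(i)]
\item $u^n$ is bounded in $L^p(B_{2R})$ and $\G(u^n;B_{2R})=O(\rho_n)$;
\item $\limsup_n\int_BW(A_n)\le|B|\,\theta(x_0)$, so that $A_n$ is bounded in $L^q(B)$;
\item $u^n\weak s(x_0)$ in $L^p(B)$ and $v_n\to F_0x$ in $L^1(B)$.
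\end{enumerate}
Here (i) and (ii) follow from \eqref{eq:scaling} and the upper semicontinuity of the mass of a compact set under weak-$*$ convergence. For (iii), the same rescalings of $s$ and $y$ converge in $L^1(B)$ to $s(x_0)$ and $F_0x$, by the choice of $x_0$ and Poincar\'e's inequality. We then use \eqref{eq:weak} for each fixed $n$, testing the slips against the first $n$ elements of a dense sequence in the dual of $L^p(B)$.

\medskip\noindent\emph{The side condition.}
By (i), Lemma~\ref{lem:slip} provides a subsequence, an index $j$ and functions $\sigma_n$. Comparing with (iii), we find that $s_i(x_0)=0$ for all $i\ne j$, as required. We also find that $\sigma_n\weak s_j(x_0)$ in $L^p(-1,1)$.

\medskip\noindent\emph{The elastic energy.}
Let $S_n$ and $\Psi_n$ be given by \eqref{eq:shear} with $\sigma=\sigma_n$ and $m=m_j$. By the weak convergence of $\sigma_n$, we have $\Psi_n(x)\to P_0^{-1}x$ uniformly on the slab $\{|x\cdot m_j|\le1\}$. Fix $\kappa\in(0,1)$. The ellipsoid $U=P_0B_\kappa$ lies in this slab, so $\Psi_n(U)\subset B$ for large $n$. On $U$ we may therefore define
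\[
z_n=v_n\circ\Psi_n,\qquad G_n=A_n\circ\Psi_n .
\]
As $\Psi_n$ preserves volume, (iii) gives $z_n\to F_0P_0^{-1}x$ in $L^1(U)$. By \eqref{eq:chain},
\[
\int_U|\nabla z_n-G_n|\le\int_B\big|A_n\big(P(u^n)-S_n\big)S_n^{-1}\big|
\le\|A_n\|_{L^q(B)}\|P(u^n)-S_n\|_{L^b(B)}\|S_n^{-1}\|_{L^p(B)},
\]
where $\frac1b=1-\frac1q-\frac1p$. Condition \eqref{eq:exponents} says exactly that $b<p$, so the right-hand side tends to zero by Lemma~\ref{lem:slip}. Now (ii) and Lemma~\ref{lem:elastic} yield
\[
|B|\,\theta(x_0)\ge\liminf_n\int_UW(G_n)\ge\kappa^3|B|\,W(F_0P_0^{-1}).
\]
Letting $\kappa\to1$ completes the proof. \qed

\subsection{A counter-example for $q\le2$}\label{sec:counter}
We now prove Theorem~\ref{thm:counter}. A prescribed slip will stretch a thin inclusion, whose surroundings stay rigid. The inclusion can lower its energy by a fine-scale version of the cavitation in~\cite{BM}, but cannot reach the infimum. The microstructure is a staircase laminate in the sense of Faraco~\cite{Far}; for such laminates supported on singular matrices, see~\cite{FMO}.

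\medskip\noindent\emph{The elastic problem.}
With $\|A\|$ the operator norm, let
\[
W(A)=\max\Big\{\|A\|^2-1,\ \ 1-\det A,\ \ 3\sum_{i=1}^3|(\cof A)e_i|+\lvert\det A\rvert-10\Big\}.
\]
This function is polyconvex and frame-indifferent, satisfies \eqref{eq:coercive} for $q\le2$, and vanishes on $SO(3)$. Writing $d(A)=\dist(A,SO(3))$, we have
\begin{equation}\label{eq:kink}
W\ge c\,(d+d^2)\qquad\text{for some }c>0.
\end{equation}
Indeed, $\delta=W(A)$ is non-negative because $\det A\le\|A\|^3$. If $\delta\le\frac12$, then $\det A>0$ and all singular values lie between $\frac{1-\delta}{1+\delta}$ and $\sqrt{1+\delta}$, so $d\le C\delta$. Otherwise $d+d^2\le C(1+\|A\|^2)\le C\delta$. We also have
\begin{equation}\label{eq:ell}
W(A)\ge\ell(A):=3\tr\cof A-10,
\end{equation}
with equality only if $\cof A$ is diagonal and $\det A=0$.

For a large parameter $a\ge3$, write $x=(x',x_3)$ and set
\[
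D=\diag(a,a,a^{-2}),\quad \omega=(-2,2)^3,\quad h(x')=a^{-3}(1-|x'|^2)_+^2,\quad K=\{|x_3|<h(x')\}.
\]
Consider
\[
J(z)=\int_{\omega\setminus K}W(\nabla z)+\int_KW(\nabla z\,D),
\]
which can be finite only for $z\in W^{1,2}(\omega;\R^3)$. We claim that its infimum is $J_*=|K|\,\ell(D)$, and that it is not attained.

\medskip\noindent\emph{The strict lower bound.}
In this step constants do not depend on $a$. Fix $\chi\in C_c^\infty(\omega)$ equal to $1$ on $[-1,1]^3$, and let
\[
\phi=\tfrac12\chi\,\Big[a^{-1}|x'|^2+a^2\big(x_3^2-(|x_3|-h)_+^2\big)\Big]\in W^{2,\infty}(\omega).
\]
In $K$ we have $\nabla^2\phi=\diag(a^{-1},a^{-1},a^2)=\cof D$. Outside $K$ the bracket equals $a^{-1}|x'|^2+a^2(2h|x_3|-h^2)$, so $|\nabla^2\phi|\le C/a$ a.e.\ there. For $z\in W^{1,2}$ the rows of $\cof\nabla z$ are divergence-free, and so $\int_\omega\nabla^2\phi:(\cof\nabla z-\Id)=0$. Since $\ell(\nabla z\,D)-\ell(D)=3\cof D:(\cof\nabla z-\Id)$, we obtain
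\begin{equation}\label{eq:identity}
J(z)-J_*=\int_K(W-\ell)(\nabla z\,D)+\int_{\omega\setminus K}\Big[W(\nabla z)-3\nabla^2\phi:(\cof\nabla z-\Id)\Big].
\end{equation}

We use the rigidity theorem of Friesecke, James and M\"uller~\cite{FJM1,FJM2}: on a bounded Lipschitz domain, each $z\in W^{1,2}$ admits a rotation $O$ with $\|\nabla z-O\|_{L^2}\le C\|d(\nabla z)\|_{L^2}$, and $C$ is uniform over uniformly bi-Lipschitz equivalent domains. Apply it on the two sets $\omega\cap\{\pm x_3>h\}$, and on $\omega\cap\{x_1>1\}$, which meets each of them in a fixed volume. After rotating $z$, which does not change $J$, we get
\begin{equation}\label{eq:rigid}
\int_{\omega\setminus K}|\nabla z-\Id|^2\le C\int_{\omega\setminus K}d(\nabla z)^2 .
\end{equation}
A rotation $O$ satisfies $\cof O=O$ and $\sym O-\Id=-\frac12(O-\Id)^T(O-\Id)$. Comparing a matrix $X$ with a nearest rotation therefore gives $\lvert\sym\cof X-\Id\rvert\le C\big(d(X)+|X-\Id|^2\big)$. As $\nabla^2\phi$ is symmetric, \eqref{eq:kink} and \eqref{eq:rigid} show that the last integral in \eqref{eq:identity} is at least $(1-C/a)\int_{\omega\setminus K}W(\nabla z)$. Fix $a>C$. Then $J\ge J_*$.

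Suppose that $J(z)=J_*$. Then $W(\nabla z)=0$ outside $K$, so $\nabla z=\Id$ there by \eqref{eq:rigid}. In $K$ equality holds in \eqref{eq:ell}, so $\cof\nabla z$ is diagonal and $\det\nabla z=0$. Thus $\cof\nabla z$ is diagonal and divergence-free on $\omega$, and its $i$-th diagonal entry is independent of $x_i$. It equals $\Id$ near $\partial\omega$, and hence everywhere. But then $(\det\nabla z)^2=\det\cof\nabla z=1$ in $K$, a contradiction.

\medskip\noindent\emph{The upper bound.}
Let $D_0=D$ and $D_1=a\,\Id$. For $n\ge1$ obtain $D_{n+1}$ from $D_n$ by doubling one of its smallest diagonal entries, so that $|D_n|\le C2^{n/3}$. For each $n\ge0$ only one diagonal entry changes, say the $i$-th. Let $Z_n$ be $D_n$ with that entry set to zero. Then
\[
D_n=t_nD_{n+1}+(1-t_n)Z_n\qquad\text{with }0<t_n\le\tfrac12 .
\]
The non-zero entries $\alpha\le\beta$ of $Z_n$ satisfy $\alpha\ge3$ and $\beta\le2\alpha$. Hence
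\[
W(Z_n)=\max\{\beta^2-1,\ 1,\ 3\alpha\beta-10\}=\ell(Z_n).
\]

Given $\ep>0$, start from $z_0(x)=x$ and $V_0=K$. Suppose that $\nabla z_nD=D_n$ on an open set $V_n$, and put
\[
z_{n+1}(x)=z_n(x)+\delta\,\eta(x)f(x_i/\delta)\,e_i .
\]
Here $\eta\in C_c^\infty(V_n;[0,1])$ equals $1$ on an open set $V_n'$, and $f$ is a periodic sawtooth function whose slopes make $\nabla z_{n+1}D$ alternate on $V_n'$ between $D_{n+1}$ and $Z_n$, in proportions $t_n$ and $1-t_n$. Let $V_{n+1}$ be the union of the open layers of $V_n'$ with value $D_{n+1}$. Whatever $\eta$ is, taking $\delta$ small gives $|V_{n+1}|\le\frac12|V_n|$ and $|\nabla z_{n+1}D|\le|D_{n+1}|+1$ on $V_n$. So by first choosing $|V_n\setminus V_n'|$ small we also ensure that
\[
\int_{V_n\setminus V_{n+1}}(W-\ell)(\nabla z_{n+1}D)\le2^{-n}\ep .
\]
Since $\|\nabla z_{n+1}-\nabla z_n\|_{L^2}\le C2^{n/3-n/2}$, the $z_n$ converge in $W^{1,2}$ to a map $z$. It is the identity outside $K$, and equals $z_{n+1}$ outside $V_{n+1}$. As $|V_n|\to0$, identity \eqref{eq:identity} gives $J(z)\le J_*+2\ep$. This proves the claim.

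\medskip\noindent\emph{Realisation by slips.}
Let $\Sigma$ be the matrix of a cyclic permutation of $e_1,e_2,e_3$, so that $W(A\Sigma)=W(A)$. The matrices $D\Sigma$ and $(\Id+e_1\otimes e_2)(\Id+3e_2\otimes e_1)^{-1}$ both have characteristic polynomial $t^3-1$. Its roots are distinct, so they are similar over $\R$. Consequently
\[
D\Sigma=P_1P_2^{-1},\qquad P_j=\Id+b_j\otimes m_j,\quad b_j\perp m_j,
\]
with non-parallel unit vectors $m_1,m_2$. Put $\Omega=P_1^{-1}\omega$ and $\Omega_2=P_1^{-1}K$, and let $\bar s=(b_1\mathbf 1_{\Omega\setminus\Omega_2},\,b_2\mathbf 1_{\Omega_2})$. This slip is single-plane, and $\G(\bar s;\Omega)<\infty$ because $K$ has finite perimeter. Define
\[
E_\pl(\bar s)=\|\bar s_1\|_{L^p}^p+\|\bar s_2\|_{L^p}^p+\G(\bar s;\Omega),\qquad E_\pl(s)=+\infty\quad\text{for }s\ne\bar s .
\]
This functional is weakly lower semicontinuous and satisfies \eqref{eq:coercive}. The substitution $y(x)=z(P_1x)$ gives $E(y,\bar s)=J(z)+E_\pl(\bar s)$. Since $r<2$, all $W^{1,2}$-maps are admissible. Thus $\inf E=J_*+E_\pl(\bar s)$, and this value is not attained. \qed

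\end{document}
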